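\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Online Hitting Sets for Axis-Aligned Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the online hitting set problem for a set of $n$ points in the plane and a sequence of arbitrary axis-aligned rectangles. We present a randomized algorithm with competitive ratio $O(\log n\log\log\log n)$. The best previous upper bound was $O(\log^2 n)$, and every algorithm has ratio $\Omega(\log n)$. Our bound is smaller than the product of the ratio $\Theta(\log n)$ of the online fractional problem and the integrality gap $\Theta(\log\log n)$. It generalizes to polygons with a bounded number of vertices and a fixed set of edge directions. The algorithm is obtained from the minimax theorem, and we do not claim a polynomial running time. Our main technical result concerns inputs drawn from a known distribution: one can maintain a family of point sets, each of at least constant posterior weight, such that every request contains one of them. Apart from sets that are very unlikely to be missed by a sample, the family has expected size only $\E[\opt]\cdot\log n\,(\log\log n)^{O(1)}$.
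\end{abstract}

\section{Introduction}

An instance of the \textsl{Hitting Set} problem consists of a finite set $P$ and a family of nonempty subsets of $P$. We look for a smallest set $H\subseteq P$ that meets all of these subsets. In the \textsl{Online Hitting Set} problem, only $P$ is available at the outset. The subsets are revealed in a sequence $\sigma$, and each has to be hit as soon as it is revealed. Points never leave $H$.

Let $\alg(\sigma)$ be the final size of $H$, and let $\opt(\sigma)$ be the size of a smallest hitting set for $\sigma$. A randomized algorithm is \emph{$\alpha$-competitive} if
\[\E[\alg(\sigma)]\le \alpha\cdot\opt(\sigma)\]
for every sequence $\sigma$ that is fixed in advance (an oblivious adversary). For $n$ points and $m$ possible subsets, Alon et al.~\cite{Alon} achieved the ratio $O(\log n\log m)$. In general this is nearly optimal, even for randomized algorithms with unbounded running time~\cite{Levin}.

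\head{Geometric Hitting Set.}
In this paper, $P$ is a set of $n$ points in the plane, and the subsets are cut out by axis-aligned rectangles of arbitrary sizes and aspect ratios. There are $O(n^4)$ such subsets, so the general result gives the ratio $O(\log^2n)$. The lower bound $\Omega(\log n)$ holds already for collinear points, also for randomized algorithms~\cite{ES,ZCZ}. De, Singh, and T\'oth~\cite{DST} pointed to rectangles as one of the basic range spaces for which neither bound had been improved.

\subsection{Related Previous Work}

\head{Offline Hitting Set Problem.}
Aronov, Ezra, and Sharir~\cite{AES} constructed $\varepsilon$-nets of size $O(\frac1\varepsilon\log\log\frac1\varepsilon)$ for axis-aligned rectangles, and Pach and Tardos~\cite{PT} showed that this size is necessary. As a result, the linear programming relaxation has worst-case integrality gap $\Theta(\log\log n)$.

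\head{Online Hitting Set Problem.}
Even and Smorodinsky~\cite{ES} obtained the optimal ratio $O(\log n)$ for intervals, half-planes, and congruent disks. For points in an $N\times N$ grid, the ratio $O(\log N)$ was achieved for squares by Khan et al.~\cite{Khan} and for bottomless rectangles by De, Singh, and T\'oth~\cite{DST}. The latter paper also handles disks and convex homothets with scaling factors in $[1,M]$, with ratio $O(\log M\log n)$. The same authors later obtained $O(\varrho\log n)$ for rectangles of aspect ratio at most $\varrho$~\cite{DST2}. Zhou, Cao, and Zhang~\cite{ZCZ} gave a randomized $O(\log n)$-competitive algorithm for arbitrary disks. Their method needs sparse Delaunay graphs, and the Delaunay graph for rectangles can have a quadratic number of edges.

\head{Fractional Solutions and Rounding.}
A fractional hitting set can be maintained with ratio $O(\log n)$, and this is optimal already for intervals. Hathcock et al.~\cite{HSUZ} round fractional solutions online for bottomless rectangles, with weighted points, at a loss of $O(\log\log n)$. They build on a sampler of Bhore, Gupta, and Kumar~\cite{BGK}, whose more general claims have been retracted (see~\cite{HSUZ,ZCZ}). For arbitrary rectangles, an analysis that multiplies the worst-case fractional ratio by the worst-case rounding loss cannot go below $\log n\log\log n$. Kesselheim et al.~\cite{KMPS} showed how to derive online \emph{fractional} algorithms, including one for set cover, from the minimax theorem by following the posterior distribution of the offline optimum. This is also our starting point.

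\subsection{Our Results and Technical Contribution}

Our main result is a randomized $O(\log n\log\log\log n)$-competitive algorithm for arbitrary axis-aligned rectangles. Table~\ref{tab} compares it with earlier bounds.

\begin{table}[htbp]
\centering
\begin{tabular}{||p{6.2cm}|p{2.7cm}|p{5.7cm}||}
\hline
Objects & Lower Bound & Upper Bound\\
\hline\hline
Intervals & $\Omega(\log n)$~\cite{ES,ZCZ} & $O(\log n)$~\cite{ES}\\ \hline
Disks & $\Omega(\log n)$ & $O(\log n)$~\cite{ZCZ} $(\#)$\\ \hline
Rectangles of aspect ratio at most $\varrho$ & $\Omega(\log n)$ & $O(\varrho\log n)$~\cite{DST2}\\ \hline
Arbitrary rectangles & $\Omega(\log n)$ & $O(\log^2 n)$~\cite{Alon}\\
\hline\hline
Arbitrary rectangles & $\Omega(\log n)$ & $O(\log n\log\log\log n)$ [Theorem~\ref{thm:main}] $(\#)$\\ \hline
Polygons with $O(1)$ vertices and $O(1)$ fixed edge directions & $\Omega(\log n)$ & $O(\log n\log\log\log n)$ [Corollary~\ref{cor:poly}] $(\#)$\\
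\hline
\end{tabular}
\caption{Competitive ratios for $n$ points. Rectangles are axis-aligned, and $(\#)$ marks randomized algorithms. The last two rows are new.}
\label{tab}
\end{table}

\head{Known Input Distributions.}
By the minimax theorem, we may assume that the input comes from a known distribution (Section~\ref{sec:known}). Write $k=\E[\opt]$ and $h\approx\log n$. We sample each point with probability proportional to the largest posterior probability it has had of being in the optimum. With an oversampling factor $\gamma$, this costs $O(\gamma kh)$. We also maintain \emph{witnesses}: subsets of $P$ of at least constant posterior weight, such that every request contains a witness. We add one extra point for each witness that the sample misses, which happens with probability $e^{-\Omega(\gamma)}$. Oversampling followed by repair, and the use of anchored rectangles, come from the offline construction in~\cite{AES}.

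\head{Anchored Rectangles.}
The new part is the bound on the number of witnesses (Theorem~\ref{thm:anchored} in Section~\ref{sec:anchored}). A point lies in about $h^2$ dyadic rectangles, which suggests $kh^2$ witnesses and hence $\gamma=\Theta(\log h)$. We show that $kh\log^{O(1)}h$ witnesses suffice, apart from some that are so heavy that they are almost never missed. Hence $\gamma=O(\log\log h)$ is enough. We group the requests into regions of small posterior weight. At scale $r$, the regions that are charged to one optimal point lie along a staircase of $O(h/2^r)$ dyadic cells. The requests in one region depend on only $O(2^r)$ bits of the position of a point, so an entropy argument limits how often that region needs new witnesses.

\head{Rectangles and Polygons.}
We derive the main result in Section~\ref{sec:general}. Theorem~\ref{thm:anchored} only assumes that a request is hit by the optimum with constant probability. For this reason, the result extends to unions of a bounded number of parallelograms, and to polygons with fixed edge directions (Section~\ref{sec:poly}).

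\section{Known Input Distributions}\label{sec:known}

We reduce the problem to inputs from a known distribution (Section~\ref{ssec:post}), and then describe how witnesses are created (Section~\ref{ssec:wit}).

\subsection{Posterior Probabilities}\label{ssec:post}

An object matters only through its intersection with $P$. If this intersection has occurred before, the object can be ignored. We may therefore assume that there are finitely many input sequences, all nonempty and of length at most some $T$, and finitely many deterministic online algorithms.

\begin{lemma}\label{lem:minimax}
Suppose that for every distribution of input sequences there is an online algorithm, possibly randomized and depending on the distribution, with $\E[\alg(\sigma)]\le\alpha\,\E[\opt(\sigma)]$. Then there is an $\alpha$-competitive randomized algorithm.
\end{lemma}
\begin{proof}
Consider the finite zero-sum game in which one player picks a deterministic algorithm, the other picks $\sigma$, and the first pays $\alg(\sigma)-\alpha\,\opt(\sigma)$. By assumption, every mixed strategy of the second player has a response with expected payment at most $0$. By von Neumann's minimax theorem, one mixed strategy of the first player achieves this against every $\sigma$.
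\end{proof}

\head{Notation.}
From now on, $\sigma$ is drawn from a known distribution. Let $O$ be a minimum hitting set for $\sigma$, chosen by a fixed rule, and let $k=\E|O|\ge1$. Let $\F_t$ be the information given by the first $t$ objects (or by all of $\sigma$, if it has fewer). For a set $A$ in the plane, define
\[\mu_t(A)=\E\bigl[\,|O\cap A|\;\big|\;\F_t\bigr]
\qquad\text{and}\qquad
\pi_t(A)=\Pr\bigl[\,O\cap A\ne\emptyset\;\big|\;\F_t\bigr].\]
Then $\mu_t$ is a measure on $P$, the function $\pi_t$ is monotone and subadditive, and $\pi_t\le\mu_t$. Let $\bmu_t$ be the measure on $P$ with $\bmu_t(q)=\max_{0\le s\le t}\mu_s(q)\le1$.

If $A$ is determined by $\F_t$, then $\mu_{t'}(A)$ and $\pi_{t'}(A)$ are nonnegative martingales for $t'\ge t$. For a nonnegative martingale $Z$, Doob's maximal inequality states that
\begin{equation}\label{eq:doob}
\Pr\bigl[\,Z_{t'}\ge\lambda\text{ for some }t'\ge t\;\big|\;\F_t\bigr]\le Z_t/\lambda .
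\end{equation}
The next lemma is the posterior analysis of fractional covering, as in~\cite{KMPS}.

\begin{lemma}\label{lem:mass}
$\E[\bmu_T(P)]\le k(1+\ln n)$.
\end{lemma}
\begin{proof}
Integrating~\eqref{eq:doob} over $\lambda\in[0,1]$ gives $\E[\bmu_T(q)]\le\mu_0(q)\bigl(1+\ln(1/\mu_0(q))\bigr)$. We have $\mu_0(P)=k$, so by concavity the sum over $q$ is at most $k(1+\ln(n/k))$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $Z_0,\dots,Z_T$ be a martingale with values in $[0,1]$ and constant $Z_0$. Let $0=t_0\le t_1\le\dots\le T$ be stopping times. Then
\[\E\sum_{i\ge1}Z_{t_i}\cdot\mathbf 1[Z_{t_i}\ge2Z_{t_{i-1}}]\le 6Z_0\ln(1/Z_0).\]
\end{lemma}
\begin{proof}
Let $\phi(z)=z\ln z$. For $z>0$, put
\[D(z',z)=\phi(z')-\phi(z)-\phi'(z)(z'-z)=z'\ln(z'/z)-z'+z.\]
Put $D(0,0)=0$, which covers the remaining case because a martingale in $[0,1]$ that reaches $0$ stays there. We have $D\ge0$, and $D(z',z)\ge(\ln2-\frac12)z'\ge z'/6$ when $z'\ge2z$. By optional stopping, $\E D(Z_{t_i},Z_{t_{i-1}})=\E\phi(Z_{t_i})-\E\phi(Z_{t_{i-1}})$. Since $\phi\le0$ on $[0,1]$, these differences sum to at most $-\phi(Z_0)$.
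\end{proof}

We often count steps with the following consequence of linearity of expectation.

\begin{observation}\label{obs:count}
Suppose that some steps are selected, and that $\F_t$ determines whether step $t$ is selected. Suppose that each selected step $t$ is \emph{good} with probability at least $\varepsilon$ given $\F_t$, where goodness may depend on all of $\sigma$. If there are always at most $B\,|O|$ good steps, then the expected number of selected steps is at most $Bk/\varepsilon$.
\end{observation}

\subsection{Witnesses}\label{ssec:wit}

All rectangles in Sections~\ref{sec:known}--\ref{sec:general} are axis-aligned. We replace coordinates by ranks, breaking ties arbitrarily. Every subset of $P$ that was cut out by a rectangle is still cut out by a rectangle. So we may assume that $P\subseteq\{0,\dots,2^h-1\}^2$, where $16\le h=O(\log n)$, and that no two points of $P$ share a coordinate. Rectangles are products of intervals of integers.

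\begin{lemma}\label{lem:cover}
Let $m$ be a measure on $P$, let $\Delta$ be a rectangle, and let $w>0$. There is a family of $O\bigl((1+m(\Delta)/w)^4\bigr)$ subsets of $P\cap\Delta$, each of measure at least $w$, such that every rectangle $R$ with $m(R\cap\Delta)\ge2w$ contains one of them.
\end{lemma}
\begin{proof}
Sort $P\cap\Delta$ by $x$-coordinate. Cut it greedily into $O(1+m(\Delta)/w)$ blocks, each of which is a single point or has measure at most $w/4$. Do the same for the $y$-coordinate. Take all sets of measure at least $w$ that are the intersection of a union of consecutive $x$-blocks with a union of consecutive $y$-blocks.

Given $R$, intersect the union of the $x$-blocks inside its $x$-range with the union of the $y$-blocks inside its $y$-range. This set lies in $R$. The remaining points of $P\cap R\cap\Delta$ lie in at most four blocks, none of which is a single point. Their measure is therefore at most $w$.
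\end{proof}

To \emph{cover} $\Delta$ with parameters $(m,w)$ means to declare all sets of this family to be \emph{witnesses}. A set remains a witness forever.

\section{Anchored Rectangles}\label{sec:anchored}

\head{Preliminaries.}
A \emph{dyadic interval} of \emph{depth} $j\in\{0,\dots,h\}$ has the form $[i2^{h-j},(i+1)2^{h-j})$. A \emph{cell} is a product of two dyadic intervals, so it has an $x$-depth and a $y$-depth. For a cell $Q$ and a grid point $z\in Q$, let $[Q,z]$ be the rectangle spanned by $z$ and the lower-left corner of $Q$. We call it an \emph{anchored rectangle} with \emph{anchor} $Q$. If cells $Q$ and $Q'$ both contain $z$, and both depths of $Q$ are at most those of $Q'$, then $Q\supseteq Q'$ and $[Q,z]\supseteq[Q',z]$.

Fix a constant $\rho\in(0,1]$, and put
\[\theta=\rho^2/200,\qquad \delta=\theta/24,\qquad M=\ln h .\]
The constants hidden in this section depend only on $\rho$.

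\begin{theorem}\label{thm:anchored}
Suppose that in some of the steps $t$ we are given an anchored rectangle $S_t$ with anchor $Q_t$ and $\pi_t(S_t)\ge\rho$, where $\F_t$ determines whether this happens, as well as $S_t$ and $Q_t$. There is a deterministic online rule for creating witnesses with the following properties.
\begin{enumerate}\itemsep0pt
\item At the end of step $t$, the rectangle $S_t$ contains a witness.
\item Every witness $W$ created in step $t$ is either \emph{small}, with $\bmu_t(W)\ge\delta$, or \emph{large}, with $\bmu_t(W)\ge M$.
\item The expected number of small witnesses is $O(kh\log^{16}h)$, and the expected number of large witnesses is $O(kh^3)$.
\end{enumerate}
\end{theorem}

\head{The rule.}
If $S_t$ already contains a witness, we do nothing. Otherwise, step $t$ is of one of three kinds.
\begin{itemize}
\item It is \emph{heavy} if $\mu_t(S_t)>9M$. We move the right side of $S_t$ to the left to obtain a rectangle $S_t^*$ with anchor $Q_t$ and $9M\le\bmu_t(S^*_t)\le9M+1$. We cover $S_t^*$ with parameters $(\bmu_t,M)$. This creates $O(1)$ large witnesses.
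\item It is \emph{thick} if it is not heavy and there is a cell $U$ such that the set
\[G=\{p\in P\cap U:\ [U,p]\subseteq S_t\ \text{ and }\ \pi_t([U,p])\ge\theta\}\]
satisfies $\pi_t(G)\ge\theta$. It is also thick if it is not heavy and this condition holds in mirror image, with the lower-right corner of $U$ in place of the lower-left corner.
\item It is \emph{thin} if it is neither heavy nor thick.
\end{itemize}
In a thick or thin step, we cover $S_t$ with parameters $(\mu_t,\delta)$. In a thick step, we may cover one more rectangle with the same parameters, as specified in Section~\ref{ssec:thick}. These witnesses are small.

Properties 1 and 2 follow from Lemma~\ref{lem:cover}. The same lemma gives the fact that drives the analysis.

\begin{observation}\label{obs:sep}
Let step $t$ be heavy, thick, or thin. If a rectangle $\Delta$ was covered with parameters $(m,w)$ in an earlier step, then $m(S_t\cap\Delta)<2w$. In particular, $\mu_s(S_t\cap S_s)<2\delta$ for every thick or thin step $s<t$.
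\end{observation}

We now count the steps of each kind.

\subsection{Heavy Steps}

\begin{lemma}\label{lem:heavy}
The expected number of heavy steps is $O(kh^3)$.
\end{lemma}
\begin{proof}
Fix a cell $Q$, and consider only the heavy steps with anchor $Q$. Their rectangles $S^*_t$ have a common lower-left corner. Let $\tau(t)$ be the last such step $s<t$ with $S^*_s\supseteq S^*_t$, if there is one. Let $C_t$ be the set of points $q\in P\cap S^*_t$ such that
\begin{enumerate}\itemsep0pt
\item[(i)] the part of $S_t^*$ weakly to the left of $q$, and the part weakly below $q$, each have $\bmu_t$-measure at least $2M$; and
\item[(ii)] $\bmu_t(q)\ge2\bmu_{\tau(t)}(q)$, if $\tau(t)$ exists.
\end{enumerate}
The points that violate (i) have $\bmu_t$-measure less than $4M$. Those that violate (ii) have $\bmu_t$-measure at most $2\bmu_{\tau(t)}(S^*_t)<4M$, by Observation~\ref{obs:sep}. Hence $\bmu_t(C_t)\ge M$.

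Let $q\in C_s\cap C_t$ with $s<t$. If $S^*_t$ were taller than $S^*_s$, it would contain the part of $S^*_s$ weakly to the left of $q$, contradicting Observation~\ref{obs:sep}. For the symmetric reason, it is not wider. So $S^*_t\subseteq S^*_s$, which gives $\tau(t)\ge s$ and $\bmu_t(q)\ge2\bmu_s(q)$. Consequently,
\[\sum_t\bmu_t(C_t)=\sum_{q\in P\cap Q}\ \sum_{t:\,q\in C_t}\bmu_t(q)\le2\bmu_T(Q).\]
There are thus at most $2\bmu_T(Q)/M$ heavy steps with anchor $Q$. Every point lies in $(h+1)^2$ cells, and Lemma~\ref{lem:mass} completes the proof.
\end{proof}

\subsection{Thin Steps}

Let $t$ be a thin step. Let $p_t$ be the leftmost point of $O\cap S_t$, if there is one, and let $\nu_t(A)=\Pr[p_t\in A\mid\F_t]$. Then $\nu_t$ is a measure, $\nu_t\le\pi_t$, and $\nu_t(S_t)\ge\rho$. Call a point $p\in P\cap S_t$ \emph{exposed} if $\pi_t([Q_t,p])<\theta$.

The $x$-range of $S_t$ is a prefix of a dyadic interval. The binary expansion of its length partitions it into dyadic intervals whose depths strictly increase from left to right. They cut $S_t$ into \emph{slabs}, and the depth of a slab is the depth of its interval.

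\begin{lemma}\label{lem:slabs}
In a thin step, the points of $P\cap S_t$ that are not exposed have $\nu_t$-measure less than $\theta$, and every slab has $\nu_t$-measure less than $4\theta$.
\end{lemma}
\begin{proof}
If the first claim failed, the step would be thick with $U=Q_t$.

Suppose that a slab $A$ has $\nu_t(A)\ge4\theta$. Let $U$ be the cell with the $x$-range of $A$ and the $y$-range of $Q_t$. Consider the points $p\in P\cap A$ for which the part of $A$ weakly below $p$ has measure at least $2\theta$. These points have total measure more than $2\theta$. The part of $A$ weakly below $p$ is the union of $[U,p]$ and its mirror version, so one of these two has measure at least $\theta$. One of the two alternatives holds for a set of points of measure at least $\theta$. Hence the step is thick, a contradiction.
\end{proof}

In particular, there is more than one slab. Therefore the interval of each slab is a left child in the tree of dyadic intervals, and all later slabs lie in its right sibling.

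By Lemma~\ref{lem:slabs}, we can group the slabs greedily into four consecutive \emph{bands} $B_t^1,\dots,B_t^4$, from left to right, each of $\nu_t$-measure at least $\rho/5$. Let $w_t$ be the highest exposed point in $B^3_t$, and let $D_t=[Q_t,w_t]$. Note that $\pi_t(D_t)<\theta$.

Let $J_t\subseteq[1,h]$ be the smallest interval that contains the depths of all slabs in $B^1_t\cup B^2_t$. Let $c$ be the integer in $J_t$ that is divisible by the highest power of two, say $2^e$. One of the intervals $J_t\cap[1,c]$ and $J_t\cap[c,h]$ contains the depths of all slabs of $B^1_t$, or of all slabs of $B^2_t$. We call such an interval the \emph{label} of step $t$. It has $c$ as an endpoint and length less than $2^e$. For each $e$ there are at most $h/2^e$ choices of $c$, so there are only $O(h\log h)$ possible labels.

\begin{lemma}\label{lem:thin}
The expected number of thin steps is $O(kh\log h)$.
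\end{lemma}
\begin{proof}
Call a thin step $t$ \emph{good} if $p_t$ is an exposed point of $B^4_t$, and $\pi_{t'}(D_t)<\rho/10$ for all $t'\ge t$. By Lemma~\ref{lem:slabs} and~\eqref{eq:doob}, this has conditional probability at least $\rho/5-\theta-10\theta/\rho\ge\rho/10$. By Observation~\ref{obs:count}, it is enough to show that two good steps $s<t$ cannot have the same label and the same point $p=p_s=p_t$.

Suppose that they do. Let $B\in\{B^1_t,B^2_t\}$ be a band whose depths lie in the common label, and hence in $J_s$. Let $u$ be the interval of a slab of $B$, and let $j$ be its depth. Since $p$ lies in a later slab of $S_t$, the right sibling $u'$ of $u$ contains $x(p)$.

The $x$-depth of $Q_s$ is less than $j$, and $Q_s$ contains $p$. So $u$ lies in the $x$-range of $S_s$. Every slab of $B_s^3$ has depth greater than $j$, and the right sibling of its interval contains $x(p)$. So this interval lies in $u'$, to the left of $x(p)$. We draw two conclusions:
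\begin{enumerate}\itemsep0pt
\item[(a)] the $x$-range of $B$ is contained in the $x$-range of $D_s$;
\item[(b)] the $x$-range of $B_s^3$ is contained in the $x$-range of $S_t$.
\end{enumerate}

Assume first that the top side of $S_t$ is at least as high as $w_s$. By (b), $S_t$ contains every exposed point of $B_s^3$ that is above $p$. The points of $B_s^3$ below $p$ lie in $[Q_s,p]$. They have $\nu_s$-measure less than $\theta$, because $p$ is exposed in step $s$. Hence $\mu_s(S_t\cap S_s)\ge\rho/5-2\theta>2\delta$, which contradicts Observation~\ref{obs:sep}.

So the top side of $S_t$ is below $w_s$. By (a), every point of $B$ above $p$ lies in $D_s$. The points of $B$ below $p$ have $\nu_t$-measure less than $\theta$, because $p$ is exposed in step $t$. Hence $\pi_t(D_s)\ge\rho/5-\theta>\rho/10$, which contradicts the goodness of step $s$.
\end{proof}

\subsection{Thick Steps}\label{ssec:thick}

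We describe the thick steps that use lower-left corners. The others are handled by a separate mirror image of the same construction. For each thick step $t$, fix a cell $U_t$ and the corresponding set $G_t$ from the definition. Put
\[\ell=\lceil\log_2(h+1)\rceil,\qquad \eta=\frac{\theta}{3(\ell+1)},\qquad \Lambda=\frac{36M}{\eta},\qquad \Lambda'=\frac{12\Lambda}{\eta}.\]
Thus $1/\eta=O(\log h)$, $\Lambda=O(\log^2h)$, and $\Lambda'=O(\log^3h)$.

\head{Scales and tiles.}
For a cell $U$ and $r\in\{0,\dots,\ell\}$, let $U^r\supseteq U$ be the cell whose two depths are those of $U$ rounded down to multiples of $2^r$. So $U^0=U$, and $U^\ell$ is the whole grid. The \emph{scale} of a point $p\in G_t$ is the largest $r$ such that
\[\mu_t([U_t^r,p])\le\Lambda .\]
It is well defined because $\mu_t([U_t,p])\le\mu_t(S_t)\le9M$.

Let $K$ be a cell with depths $(a,b)$. The \emph{tiles} of the pair $(K,r)$ are the cells inside $K$ with depths $\min(a+2^r,h)$ and $\min(b+2^r,h)$. There are at most $2^{2^{r+1}}$ of them. Note that $U$ is a union of tiles of $(U^r,r)$.

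Let $p\in G_t$ have scale $r$, and consider the tiles of $(U_t^r,r)$. The rectangle $[U_t,p]$ is the union of three parts:
\begin{itemize}\itemsep0pt
\item its \emph{column part}, which lies in the column of tiles that contains $p$;
\item its \emph{row part}, which lies in the row of tiles that contains $p$;
\item the remaining \emph{interior part}, which is a union of whole tiles.
\end{itemize}
At least one of the parts has $\pi_t$-value at least $\theta/3$. We choose one, and call its name the \emph{type} of $p$.

By subadditivity, there is a set $G'_t\subseteq G_t$ with $\pi_t(G'_t)\ge\eta$ whose points all have the same scale $r_t$ and the same type. These are the scale and the type of step $t$. Let $K_t=U_t^{r_t}$.

Call a thick step $t$ \emph{good} if $O\cap G'_t\ne\emptyset$, and $\mu_{t'}(S_t)\le\Lambda$ for all $t'\ge t$. By~\eqref{eq:doob}, this has conditional probability at least $\eta-9M/\Lambda=3\eta/4$. For a good step, fix a point $o_t\in O\cap G'_t$.

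\begin{lemma}\label{lem:stair}
Fix a point $p$ and a scale $r$. The good steps with $o_t=p$ and $r_t=r$ have only $O(h/2^r)$ distinct cells $K_t$.
\end{lemma}
\begin{proof}
For $r=\ell$ there is only one cell, and $2^\ell=O(h)$. Let $r<\ell$, and let $s<t$ be two such steps. We claim that neither of $U_s^{r+1}$ and $U_t^{r+1}$ has both depths strictly smaller than the other.

Suppose that $U_t^{r+1}$ has strictly smaller depths. Then both depths of $U_t$ are smaller than those of $U_s$, and so $S_t\supseteq[U_t,p]\supseteq[U_s,p]$. But $[U_s,p]\subseteq S_s$ and $\mu_s([U_s,p])\ge\theta$. This contradicts Observation~\ref{obs:sep}.

Suppose that $U_s^{r+1}$ has strictly smaller depths. Then both depths of $U_s$ are smaller than those of $U_t^{r+1}$, and so $[U_t^{r+1},p]\subseteq[U_s,p]\subseteq S_s$. Since $s$ is good, $\mu_t([U_t^{r+1},p])\le\Lambda$. This contradicts the fact that $p$ has scale $r$ in step $t$.

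Divide the depths of the cells $U_t^{r+1}$ by $2^{r+1}$. We obtain integer points in $[0,h/2^{r+1}]^2$, and by the claim each line of slope $1$ contains at most one of them. So there are at most $h/2^r+1$ such points. A cell that contains $p$ is determined by its depths, so each of these points accounts for at most four cells $K_t$.
\end{proof}

\begin{lemma}\label{lem:column}
The expected number of thick steps of column or row type is $O(kh\log^2h)$.
\end{lemma}
\begin{proof}
By symmetry, consider the column type. Let $s<t$ be good steps of this type with the same point $o_s=o_t=p$, the same scale $r$, and the same cell $K_s=K_t$. The $x$-range of $U_t$ contains the $x$-range of the tile of $p$. Suppose that the $y$-depth of $U_t$ is at most that of $U_s$. Then $[U_t,p]$ contains the column part of $[U_s,p]$, whose $\mu_s$-measure is at least $\theta/3$. This contradicts Observation~\ref{obs:sep}.

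So the $y$-depth of $U_t$ strictly increases along such steps. It has at most $2^r$ possible values. By Lemma~\ref{lem:stair}, each point of $O$ accounts for $\sum_r O(h/2^r)\cdot 2^r=O(h\log h)$ good steps of column type. Now apply Observation~\ref{obs:count} with $\varepsilon=3\eta/4$.
\end{proof}

\head{Regions.}
It remains to handle the interior type, where we cover one additional rectangle. We maintain a collection of rectangles called \emph{regions}. Each region has the form $\Delta=[K,z]$ and is associated with a pair $(K,r)$. It is \emph{open} in step $t$ if $\mu_s(\Delta)\le\Lambda'$ for all steps $s$ from its creation up to and including $t$. In a thick step $t$ of interior type, we proceed as follows.
\begin{itemize}
\item If some open region associated with $(K_t,r_t)$ contains a point of $G'_t$, then we \emph{refresh} one such region: we cover it with parameters $(\mu_t,\delta)$.
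\item Otherwise, let $z$ be the coordinatewise maximum of $G'_t$. We \emph{create} the region $\Delta=[K_t,z]$, associate it with $(K_t,r_t)$, and cover it with parameters $(\mu_t,\delta)$.
\end{itemize}
A region created in step $t$ satisfies
\begin{equation}\label{eq:region}
\mu_t(\Delta)\le 2\Lambda+9M\le3\Lambda .
\end{equation}
Indeed, let $p$ be the rightmost and $p'$ the highest point of $G'_t$. A point of $\Delta$ outside $[K_t,p]\cup[K_t,p']$ lies in the rectangle spanned by $p$ and $p'$, and hence in $S_t$.

\begin{lemma}\label{lem:create}
The expected number of regions of scale $r$ is $O\bigl(kh/(\eta2^r)\bigr)$.
\end{lemma}
\begin{proof}
Consider a step $t$ that creates a region of scale $r$. By~\eqref{eq:doob} and~\eqref{eq:region}, with conditional probability at least $3\eta/4-3\Lambda/\Lambda'=\eta/2$, the step is good and its region remains open forever.

Two steps $s<t$ with this property cannot have $(o_s,K_s)=(o_t,K_t)$. Otherwise the region created in step $s$ would be open in step $t$ and contain $o_t\in G'_t$, and step $t$ would not create a region. By Lemma~\ref{lem:stair}, there are $|O|\cdot O(h/2^r)$ steps with this property. Now apply Observation~\ref{obs:count}.
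\end{proof}

\begin{lemma}\label{lem:refresh}
Suppose that a region $\Delta$ associated with $(K,r)$ is created in step $t_0$. Given $\F_{t_0}$, the expected number of times it is refreshed is $O(\Lambda2^r)$.
\end{lemma}
\begin{proof}
Condition on $\F_{t_0}$. Let $\mathcal T$ be the set of tiles of $(K,r)$ that are contained in $\Delta$. Let $t_i$ be the step of the $i$-th refresh, and put $t_i=T$ if there is no such refresh. These are stopping times.

Suppose that the $i$-th refresh takes place, and write $t=t_i$ and $s=t_{i-1}$. There is a point $p\in G'_t\cap\Delta$. The interior part of $[U_t,p]$ lies in $S_t$, and it also lies in $[K,p]\subseteq\Delta$. So it is the union of a set $\mathcal T'\subseteq\mathcal T$ of tiles. By the type of $p$, and by Observation~\ref{obs:sep},
\[\sum_{C\in\mathcal T'}\pi_t(C)\ge\frac\theta3
\qquad\text{and}\qquad
\sum_{C\in\mathcal T'}\pi_s(C)\le\mu_s(S_t\cap\Delta)<2\delta=\frac{\theta}{12}.\]
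The tiles with $\pi_t(C)<2\pi_s(C)$ contribute less than $\theta/6$ to the first sum. Therefore every refresh satisfies
\[\sum_{C\in\mathcal T}\pi_{t_i}(C)\cdot\mathbf 1\bigl[\pi_{t_i}(C)\ge2\pi_{t_{i-1}}(C)\bigr]\ge\frac\theta6 .\]
Sum over $i$, and apply Lemma~\ref{lem:double} to each tile, starting at time $t_0$. With $z_C=\pi_{t_0}(C)$, the expected number of refreshes is at most
\[\frac{36}{\theta}\sum_{C\in\mathcal T}z_C\ln\frac1{z_C}
\le\frac{36}{\theta}\sum_{C\in\mathcal T}\Bigl(z_C\ln|\mathcal T|+\frac1{|\mathcal T|}\Bigr)
\le\frac{36}{\theta}\bigl(3\Lambda\cdot2^{r+1}+1\bigr).\]
The first inequality uses $y\ln(1/y)\le1$ for $y=z_C|\mathcal T|$. The second uses $|\mathcal T|\le2^{2^{r+1}}$ and $\sum_Cz_C\le\mu_{t_0}(\Delta)\le3\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
Only Property 3 remains to be shown. The bound for large witnesses follows from Lemma~\ref{lem:heavy}.

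Every thick step of interior type creates or refreshes a region. By Lemmas~\ref{lem:create} and~\ref{lem:refresh}, the expected number of these steps is
\[\sum_{r=0}^{\ell}O\Bigl(\frac{kh}{\eta2^r}\Bigr)\cdot O(\Lambda2^r)=O(kh\log^4h).\]
By Lemmas~\ref{lem:thin} and~\ref{lem:column}, the same bound holds for all thick and thin steps together. Each such step covers at most two rectangles, each of $\mu_t$-measure at most $\Lambda'=O(\log^3h)$. By Lemma~\ref{lem:cover}, it creates $O(\log^{12}h)$ small witnesses.
\end{proof}

\section{Rectangles: General Setting}\label{sec:general}

\head{Reduction to anchored rectangles.}
Let $I$ be an interval with at least two integers, and let $u$ be the smallest dyadic interval that contains it. Then $I$ is the union of a suffix of the left child of $u$ and a prefix of the right child. A single integer is itself a dyadic interval. Consequently, every rectangle is the union of at most four \emph{pieces}, each of which becomes an anchored rectangle under one of the four symmetries of the grid generated by the horizontal and vertical reflections. These symmetries map cells to cells.

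\head{Online algorithm for a known distribution.}
We run four copies of the rule of Theorem~\ref{thm:anchored}, one for each symmetry, with $\rho=1/4$. Let $\gamma=(16/\delta)\ln\log_2h$, and note that $\gamma\ge3$. For every $q\in P$, draw an independent exponential random variable $\xi_q$ with mean $1$. When the $t$-th rectangle $R_t$ arrives, do the following.
\begin{enumerate}\itemsep0pt
\item Add to $H$ every point $q$ with $\xi_q\le\gamma\bmu_t(q)$.
\item Since $\pi_t(R_t)=1$, some piece $S_t$ of $R_t$ has $\pi_t(S_t)\ge1/4$. Give such a piece to the appropriate copy of the rule.
\item For each witness created in this step that is disjoint from $H$, add one of its points to $H$.
\end{enumerate}
After step $t$, the rectangle $R_t$ contains a witness, and $H$ meets every witness. So the algorithm maintains a hitting set.

\head{Competitive analysis.}

\begin{theorem}\label{thm:main}
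For every set $P$ of $n$ points in the plane, there is a randomized algorithm for the \textsl{Online Hitting Set} problem with arbitrary axis-aligned rectangles whose competitive ratio is $O(\log n\log\log\log n)$.
\end{theorem}
\begin{proof}
Fix a distribution of input sequences, and run the algorithm above. We have $\Pr[\xi_q\le y]\le y$. By Lemma~\ref{lem:mass}, the expected number of points added in item 1 is at most $\gamma\,\E[\bmu_T(P)]=O(\gamma kh)$.

The witnesses depend on $\sigma$ but not on the variables $\xi_q$. Given $\sigma$, a witness $W$ created in step $t$ avoids all points added in item 1 so far with probability $\exp(-\gamma\bmu_t(W))$. This is at most $e^{-\gamma\delta}=(\log_2h)^{-16}$ for a small witness, and at most $e^{-\gamma M}\le h^{-3}$ for a large one. By Theorem~\ref{thm:anchored}, the expected number of points added in item 3 is $O(kh)$.

Altogether,
\[\E[\alg(\sigma)]=O(kh\log\log h)=O(\log n\log\log\log n)\cdot\E[\opt(\sigma)],\]
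with a constant that does not depend on $P$ or on the distribution. Lemma~\ref{lem:minimax} completes the proof.
\end{proof}

\section{Generalization to Polygons with Fixed Edge Directions}\label{sec:poly}

Fix a finite set $\mathcal D$ of directions in the plane and a positive integer $c$. The constants in this section depend on $|\mathcal D|$ and $c$.

\begin{theorem}\label{thm:union}
For every set of $n$ points in the plane, there is a randomized $O(\log n\log\log\log n)$-competitive algorithm for objects that are unions of at most $c$ parallelograms with sides parallel to directions in $\mathcal D$.
\end{theorem}
\begin{proof}
Each pair of directions in $\mathcal D$ defines a coordinate system in which the corresponding parallelograms are axis-aligned rectangles. Pass to ranks in each of these systems separately. Run four copies of the rule of Theorem~\ref{thm:anchored} for each system, with $\rho=1/(4c)$.

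Every object is the union of at most $4c$ pieces, so one of them has $\pi_t$-value at least $\rho$. We give this piece to the appropriate copy. The functions $\mu_t$, $\bmu_t$, and $\pi_t$ do not depend on the coordinate system, and the number of copies is constant. So the proof of Theorem~\ref{thm:main} applies without further change.
\end{proof}

\begin{corollary}\label{cor:poly}
The same competitive ratio can be achieved for simple polygons with at most $c$ vertices and with edges parallel to directions in $\mathcal D$.
\end{corollary}
\begin{proof}
Add the vertical direction to $\mathcal D$. The vertical decomposition of such a polygon consists of $O(c)$ trapezoids and triangles. A segment parallel to its bottom side splits each trapezoid into a parallelogram and a (possibly degenerate) triangle. Every triangle is the union of three parallelograms, each spanned by one vertex and the midpoints of the two incident sides. All sides are parallel to directions in $\mathcal D$, so Theorem~\ref{thm:union} applies.
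\end{proof}

\section{Conclusions and Open Problems}

We determined the randomized competitive ratio of the \textsl{Online Hitting Set} problem for axis-aligned rectangles up to a factor of $O(\log\log\log n)$. In particular, the logarithmic cost of working online and the doubly logarithmic integrality gap do not multiply for this problem.

We have not reached the bound $O(\log n)$ asked for in~\cite{DST}. The remaining factor is the logarithm of the $\log^{O(1)}h$ overhead in Theorem~\ref{thm:anchored}. Part of this overhead arises because each of the $\Theta(\log h)$ scales pays separately for information about the same optimal point. Removing it appears to require sharing this information between scales.

Our algorithm can be computed from $P$ by solving the finite game in Lemma~\ref{lem:minimax}, but this game is very large. It remains open whether the same ratio can be achieved in polynomial time, or by a deterministic algorithm. We also leave open the questions from~\cite{DST} about cubes and unit balls in three dimensions.

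\end{document}
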